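# $E_6$ inspired composite Higgs model with an exactly stable proton

Claude

*Autonomous unpublished manuscript*

## Abstract

The $E_6$ inspired composite Higgs model (E$_6$CHM) was obtained by Nevzorov and Thomas from a six-dimensional orbifold Grand Unified Theory (GUT) with thirty bulk 27-plets, five imposed $Z_2$ symmetries and approximate baryon number. We obtain an $SU(6)/SU(5)$ composite Higgs model from the same orbifold with six bulk 27-plets and no imposed global symmetry. The bulk gauge group is $E_6\times U(1)^2$. Its perturbative gauge and mixed anomalies cancel in the bulk and at each fixed point, and the bulk gravitational anomaly cancels as well. An unbroken discrete gauge symmetry conserves baryon and lepton numbers modulo three, so the proton is exactly stable. We prove that six bulk 27-plets is the minimum in a class of models that contains both constructions. Six is also the only number for which the pure $E_6$ box anomaly vanishes. The model has a top Yukawa coupling at leading order. As in the original model, the pattern of strong dynamics is an assumption.

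## 1 Introduction

The Higgs boson may be a pseudo-Nambu–Goldstone boson (pNGB) of a strongly coupled sector with decay constant $f$. The fermions of the standard model (SM) then acquire masses by mixing with composite operators [1]. If the strong sector has a simple symmetry group containing the SM group, and the right-handed top quark $t^c$ is composite, the gauge couplings approximately unify [2–4]. The strong sector then contains coloured partners of the Higgs doublet near the scale $f$. A GUT completion must explain why they do not mediate proton decay.

In warped GUTs this is done by gauging baryon number and splitting the matter multiplets with boundary conditions [5]. Baryon number is also conserved perturbatively in the higher-dimensional models of Ref. [6]. Nevzorov and Thomas [7] proposed a completion of the $SU(6)/SU(5)$ composite Higgs model based on a supersymmetric (SUSY) six-dimensional (6D) $E_6$ orbifold. Later studies of the E$_6$CHM have addressed baryogenesis and dark matter [8]. To our knowledge they have not replaced this construction.

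That construction has several limitations. It needs thirty bulk 27-plets and five additional $Z_2$ symmetries. Baryon and lepton numbers, $B$ and $L$, come from an unspecified group $G_0$ and are broken on a brane, so the proton is not exactly stable. The anomalies of $G_0$ and the gravitational anomaly are not addressed. Moreover, as we show in Section 3.2, the interactions given there yield no top mass at leading order.

This paper has three main results.

1. Six bulk 27-plets suffice to obtain a composite Higgs model with three SM generations, with every gauge-invariant coupling allowed.
2. In this model the anomalies cancel locally, and a remnant of the gauge symmetry enforces
$$\Delta B\equiv\Delta L\equiv0\pmod 3. \tag{1}$$
3. With the types of fields used in Ref. [7], no family-universal symmetry can forbid dimension-six proton decay if there are fewer than six bulk 27-plets.

Several ingredients are known.

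- Discrete gauge symmetries that stabilise the proton go back to Ref. [9]. They have been obtained from family-dependent gauge groups in Ref. [10].
- The splitting of an $SU(5)$ decuplet into $q$ and $(u^c,e^c)$ is familiar from orbifold GUTs [11].
- Our baryon number does not commute with the unified symmetry of the strong sector. This possibility was considered in Ref. [3], and our assignment is modelled on that of Pati and Salam [12]. It lets $u^c$ and $e^c$ share a multiplet, which the assignment of Ref. [7] does not.
- An anomaly-free set of $SU(6)$ multiplets similar to our brane generation appears in Ref. [13].
- Six-dimensional anomalies were related to the number of generations in Ref. [14].

What is new is the complete construction, its local anomaly cancellation and the lower bound.

Section 2 presents the orbifold model, its anomalies and the bound. Section 3 treats proton stability, fermion masses, unification and the exotic states. Section 4 concludes.

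## 2 Orbifold GUT with six bulk 27-plets

### 2.1 Orbifold breaking of $E_6$ and the field content

We use the orbifold $T^2/(Z_2\times Z_2^I\times Z_2^{II})$ and the gauge twists of Ref. [7], with compactification scale $M_X$. At the corners $O$, $O_I$, $O_{II}$ and $O_{III}$ the unbroken groups are $SU(6)\times SU(2)_N$, $SU(6)'\times SU(2)_W$, $SO(10)'\times U(1)'$ and $E_6$. The last parity is $P_{III}=1$. The other three, $(P,P_I,P_{II})$, divide the 27-plet into four sets:

$$
\begin{aligned}
&(+,-,-):\ q,\ h^u, &\qquad &(+,+,+):\ u^c,\ e^c,\ h,\\
&(-,-,+):\ \ell,\ h^d, & &(-,+,-):\ d^c,\ h^c,\ \nu^c,\ s.
\end{aligned}\tag{2}
$$

Under $SU(5)$, $(q,u^c,e^c)$ is a $\mathbf{10}$ and $(h,h^u)$ is a $\mathbf 5$. Together they form a $\mathbf{15}$ of $SU(6)$. The remaining states form a $(\bar{\mathbf 6},\mathbf 2)$.

A bulk hypermultiplet consists of two conjugate chiral superfields with opposite parities. It carries signs $(\sigma,\sigma_I,\sigma_{II},\sigma_{III})$ whose product is $+1$. Zero modes must be even at all four corners. Each bulk 27-plet therefore supplies exactly one of the sets (2) if $\sigma_{III}=+1$, and the conjugate of one set if $\sigma_{III}=-1$.

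We take the bulk gauge group to be $E_6\times U(1)_V\times U(1)_F$ and define

$$k_i=(1,1,-2),\qquad \sum_i k_i=0,\quad \sum_i k_i^2=6,\quad \sum_i k_i^3=-6,\quad \sum_i k_i^4=18. \tag{3}$$

The only bulk hypermultiplets charged under $E_6$ are

$$\widehat\Phi_i=(27_{1,\,k_i};\,+,-,-,+),\qquad \widehat\Psi_i=(27_{1,\,-k_i};\,-,+,+,-),\qquad i=1,2,3, \tag{4}$$

where the subscripts give $(V,F)$. The zero modes of $\widehat\Phi_i$ are $(q,h^u)$. They lie in a multiplet $Q_i=\mathbf{15}_{1,k_i}$ that is even on $O$. The zero modes of $\widehat\Psi_i$ are $(\bar q,\overline{h^u})$ and lie in $\bar U_i=\overline{\mathbf{15}}_{-1,k_i}$.

The bulk also contains the supergravity multiplet, one tensor multiplet and the $E_6$ singlets listed in Section 2.3. These singlets have no zero modes.

All brane fields reside on $O$ and are listed in Table 1. As in Ref. [7], they are representations of $SU(6)\times SU(2)_N$ that need not occur in $E_6$ multiplets.

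| Field | $SU(6)\times SU(2)_N$ | $V$ | $F$ |
|---|---|---|---|
| $U_i$ | $(\mathbf{15},\mathbf 1)$ | $1$ | $-k_i$ |
| $D_i$ | $(\bar{\mathbf 6},\mathbf 1)$ | $-2$ | $-k_i$ |
| $L_i$ | $(\bar{\mathbf 6},\mathbf 1)$ | $-2$ | $k_i$ |
| $N_i,\ N_i'$ | $(\mathbf 1,\mathbf 1)$ | $3$ | $-k_i$ |
| $\eta_i$ | $(\mathbf 1,\mathbf 1)$ | $3$ | $k_i$ |
| $L_4;\ \bar L$ | $(\bar{\mathbf 6},\mathbf 1);\ (\mathbf 6,\mathbf 1)$ | $-2;\ 2$ | $-2;\ 2$ |
| $\eta_4;\ \bar\eta$ | $(\mathbf 1,\mathbf 1)$ | $3;\ -3$ | $-2;\ 2$ |
| $\Sigma;\ \bar\Sigma$ | $(\bar{\mathbf 6},\mathbf 1);\ (\mathbf 6,\mathbf 1)$ | $1;\ -1$ | $0$ |
| $\chi,\ \bar\chi$ | $(\mathbf 1,\mathbf 2)$ | $0$ | $0$ |
| $S;\ \bar S$ | $(\mathbf 1,\mathbf 1)$ | $0$ | $3;\ -3$ |
| $\varphi;\ \bar\varphi$ | $(\mathbf 1,\mathbf 1)$ | $18;\ -18$ | $0$ |
| $Z_1,\dots,Z_4$ | $(\mathbf 1,\mathbf 1)$ | $0$ | $0$ |

*Table 1. Fields on the brane $O$. The fermions $U_3$, $L_4$ and $\bar\eta$ are composite. All other entries are elementary chiral superfields.*

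The strong sector is also confined to $O$. We make three assumptions about it.

- **(S1)** It has the symmetry $SU(6)\times U(1)_V\times U(1)_F$ and is neutral under $SU(2)_N$. Its 't Hooft anomalies are those of its light fermions $U_3$, $L_4$ and $\bar\eta$.
- **(S2)** A condensate $\Omega\in\mathbf 6_{-1,0}$ breaks $SU(6)$ to $SU(5)$ at the scale $f$. There are fermionic operators, including a $\mathbf{20}$, with which the elementary fermions mix. The pNGB potential breaks the electroweak symmetry and preserves colour.
- **(S3)** The $SU(6)$-violating scalar operators induced near $M_X$ are irrelevant.

Apart from the abelian charges, (S1) and (S2) are the assumptions of scenario A of Ref. [7], with one composite antisextet fewer. An assumption like (S3) is needed there too, because gauge loops transmit the breaking of $SU(6)$ to the brane $O$. Here such operators can also arise at tree level.

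### 2.2 Breaking to the SM gauge group

The orbifold leaves $SU(4)'\times SU(2)_W\times U(1)'\times SU(2)_N\times U(1)_V\times U(1)_F$ unbroken. The first three factors lie in $SU(6)$, and $SU(4)'$ acts on the three colour indices and the sixth index. Consider the brane superpotential

$$W_H=\lambda_1Z_1(\Sigma\bar\Sigma-w_1^2)+\lambda_2Z_2(\chi\bar\chi-w_2^2)+\lambda_3Z_3(S\bar S-w_3^2)+\lambda_4Z_4(\varphi\bar\varphi-w_4^2), \tag{5}$$

with the $w_a$ somewhat below $M_X$. It has an $F$- and $D$-flat vacuum in which the two members of each pair have equal vacuum expectation values (VEVs), and $\Sigma$ and $\bar\Sigma$ point along the sixth direction. The four bilinears and the $Z_a$ generate all brane invariants of these fields. The solution is non-degenerate in these variables, so small additional terms only shift it.

Every component of these fields is eaten or pairs with a $Z_a$, except for the weak doublets in $\Sigma$ and $\bar\Sigma$. Like the pseudo-Goldstone multiplets of Ref. [7], these are lifted by SUSY breaking at a scale $M_S$ not far below $M_X$. We take the SUSY-breaking sector to be gauge neutral and the matter scalars to have positive squared masses.

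Soft terms induce $\lambda_1\langle Z_1\rangle\sim M_S$, which gives the doublet fermions a mass. The $SU(2)_W$ gaugino mass $M_2$ is an independent parameter on $O_I$. It adds $(3g_2^2/8\pi^2)|M_2|^2\ln(M_X/|M_2|)$ to the squared masses of the scalar doublets and nothing to those of the $SU(4)'$ quartets. We take this to be the dominant $SU(6)$-violating soft term. The minimum then lies at zero doublet VEVs, as required.

Let $T_6=\mathrm{diag}(1,1,1,1,1,-5)$ and define

$$B-L=\frac{5V-T_6}{15}+\frac45Y. \tag{6}$$

The VEVs of $\Sigma$, $\bar\Sigma$, $\chi$, $\bar\chi$ and $\Omega$, including that of the Higgs doublet in $\Omega$, have $B-L=F=0$. The field $S$ has $(B-L,F)=(0,3)$ and $\varphi$ has $(6,0)$. The unbroken gauge symmetry above the weak scale thus consists of the SM group and the discrete transformations generated by

$$g_1=e^{2\pi i(B-L)/6},\qquad g_2=e^{2\pi iF/3}. \tag{7}$$

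Since $k_i\equiv1\pmod3$, both act in the same way on all generations.

The gauge symmetry allows the following couplings on $O$, where $\alpha=1,2$:

$$
\begin{aligned}
W_M={}&\sum_\alpha\left(m_U\bar U_\alpha U_\alpha+\kappa_1\Sigma U_\alpha L_\alpha\right)+\bar L\left(ML_3+\kappa_2\bar\Sigma\bar U_3\right)\\
&+\sum_i\left(\kappa_3\Sigma Q_iD_i+\kappa_4\bar\Sigma L_iN_i+\kappa_5\bar\Sigma D_i\eta_i\right).
\end{aligned}\tag{8}
$$

Table 2 sorts the bulk zero modes and the elementary brane matter by their unbroken charges. A mass term can join a state only to a conjugate in the same row.

| State | $B-L$ | $F$ mod 3 | Contained in | Conjugate contained in | Mass from | Left massless |
|---|---|---|---|---|---|---|
| $q$ | $1/3$ | $+1$ | $Q_i$ | none | | $3\,q$ |
| $q$ | $1/3$ | $-1$ | $U_\alpha$ | $\bar U_i$ | $m_U$ | $\bar q$ |
| $u^c$ | $-1/3$ | $-1$ | $U_\alpha$ | none | | $2\,u^c$ |
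| $e^c$ | $1$ | $-1$ | $U_\alpha$ | none | | $2\,e^c$ |
| $d^c$ | $-1/3$ | $-1$ | $D_i$ | none | | $3\,d^c$ |
| $d^c$ | $-1/3$ | $+1$ | $L_i$ | $U_\alpha,\ \bar L$ | $\kappa_1,\ M$ | none |
| $\ell$ | $-1$ | $-1$ | $D_i$ | $Q_i$ | $\kappa_3$ | none |
| $\ell$ | $-1$ | $+1$ | $L_i,\ \bar U_i$ | $U_\alpha,\ \bar L$ | $m_U,\kappa_1,\kappa_2,M$ | $3\,\ell$ |
| singlet | $1$ | $-1$ | $N_i,\ N_i',\ \bar L$ | $L_i$ | $\kappa_4,\ M$ | $4\,\nu^c$ |
| singlet | $1$ | $+1$ | $\eta_i,\ \eta_4$ | $D_i$ | $\kappa_5$ | $\eta$ |

*Table 2. Elementary matter states and their masses.*

In each row, Eq. (8) pairs every state of the shorter list with a different linear combination from the longer list. These combinations involve disjoint sets of fields, so every mass matrix has maximal rank. Maximal rank is an open condition. It survives small additional gauge-invariant couplings and small mixing with the Kaluza–Klein modes, which come in massive conjugate pairs.

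The elementary fermions below $M_S$ are therefore exactly

$$(q_i,\,d_i^c,\,\ell_i,\,\nu_i^c)+(u^c_\alpha,\,e^c_\alpha)+\bar q+\nu^c_4+\eta. \tag{9}$$

No two of them form a bilinear invariant under the SM group and (7). Their masslessness is thus a consequence of gauge symmetry.

At the scale $f$, the coupling $U_3L_4\Omega^\dagger$ pairs the $\mathbf 5$ in $U_3$ with the $\bar{\mathbf 5}$ in $L_4$. Linear mixing pairs $\bar q$ with the quark doublet $q'$ in $U_3$, $\nu_4^c$ with the singlet in $L_4$, and $\eta$ with $\bar\eta$. The remaining components of $U_3$ are $t^c$ and $\tau^c$. Three SM generations with right-handed neutrinos are left, and no other light fermions.

### 2.3 Anomaly cancellation

The group $E_6$ has no independent cubic or quartic invariant. With $\mathrm{tr}$ the trace in the 27 and $\mathrm{Tr}$ the trace in the adjoint, the standard identities are

$$\mathrm{Tr}\,\mathcal F^2=4\,\mathrm{tr}\,\mathcal F^2,\qquad \mathrm{Tr}\,\mathcal F^4=\tfrac12(\mathrm{tr}\,\mathcal F^2)^2,\qquad \mathrm{tr}\,\mathcal F^4=\tfrac1{12}(\mathrm{tr}\,\mathcal F^2)^2 .$$

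For $N$ bulk 27-plets, the pure $E_6$ box anomaly is proportional to

$$\mathrm{Tr}\,\mathcal F^4-N\,\mathrm{tr}\,\mathcal F^4=\frac{6-N}{12}\,(\mathrm{tr}\,\mathcal F^2)^2. \tag{10}$$

It vanishes only for $N=6$.

The other bulk anomalies must be removed by the Green–Schwarz mechanism. We use the conditions in Eqs. (2.14)–(2.30) of Ref. [15]. Let $n_H$, $n_V$ and $n_T$ count hyper-, vector and tensor multiplets, and put $\mathcal Q=xV+yF$. There must be vectors $a$, $b$ and $p(x,y)$ in $\mathbb R^{1,n_T}$, with $p$ quadratic in $x$ and $y$, such that

$$
\begin{gathered}
n_H-n_V=273-29n_T,\qquad a\cdot a=9-n_T,\qquad a\cdot b=4-N,\qquad b\cdot b=N-6,\\
a\cdot p=-\frac16\sum\mathcal Q^2,\qquad p\cdot p=\frac13\sum\mathcal Q^4,\qquad b\cdot p=6\sum_{27\text{-plets}}\mathcal Q^2 .
\end{gathered}\tag{11}
$$

The first two sums run over all hypermultiplet components. The last counts each 27-plet once. For the thirty 27-plets of Ref. [7] one has $n_H\ge810$, and the first condition alone would require $\dim G_0\ge459+29n_T$.

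In our model $n_T=1$ and $n_V=80$, so we need $n_H=324$. The 27-plets provide 162 components. The other 162 are the following $E_6$ singlets.

- Four have $V=0$, $F=2,2,2,-6$ and parities $(+,+,-,-)$.
- Three have $V=0$, $F=2,4,-6$ and parities $(+,-,+,-)$.
- Six have $V=0$, $F=1,1,1,1,-2,-2$ and parities $(+,-,-,+)$.
- Twenty-seven are neutral, with parities $(+,+,-,-)$.
- The rest form 61 pairs. The members of a pair have equal charges and the opposite parities $(+,+,-,-)$ and $(-,-,+,+)$.

The charges of the pairs are:

| $(V,F)$ | $(3,0)$ | $(3,3)$ | $(3,-3)$ | $(0,1)$ | $(0,2)$ | $(0,3)$ | $(0,4)$ |
|---|---|---|---|---|---|---|---|
| Number of pairs | 17 | 7 | 7 | 4 | 3 | 22 | 1 |

The sums of $VF$, $V^3F$ and $VF^3$ vanish, because the spectrum with $V\ne0$ is symmetric under $F\to-F$. The other sums are:

| | $V^2$ | $F^2$ | $V^4$ | $V^2F^2$ | $F^4$ |
|---|---|---|---|---|---|
| 27-plets | 162 | 324 | 162 | 324 | 972 |
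| Unpaired singlets | 0 | 116 | 0 | 0 | 2948 |
| Paired singlets | 558 | 712 | 5022 | 2268 | 6448 |
| Total | 720 | 1152 | 5184 | 2592 | 10368 |

Hence $\sum\mathcal Q^2=720x^2+1152y^2$ and $\sum\mathcal Q^4=5184(x^2+y^2)(x^2+2y^2)$. The sum over 27-plets is $6x^2+12y^2$. With the inner product $(u_1,u_2)\cdot(v_1,v_2)=u_1v_2+u_2v_1$, all the conditions (11) are solved by

$$a=(-2,-2),\qquad b=(1,0),\qquad p=\left(24(x^2+y^2),\ 36(x^2+2y^2)\right). \tag{12}$$

The coefficients are integers. The gauge kinetic terms are proportional to $j\cdot b$ and $j\cdot p$, where $j\propto(e^\phi,e^{-\phi})$. They are positive for every value of the dilaton $\phi$.

We now turn to the fixed points. A bulk fermion component with parity $s=\pm1$ at a corner contributes there $s/4$ times the anomaly of a four-dimensional Weyl fermion with the same charges [16]. The even and the odd gauginos separately form real representations, so they do not contribute. The gravitino and tensorino are neutral, and the paired singlets cancel among themselves.

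The multiplets $\widehat\Phi_i$ and $\widehat\Psi_i$ have opposite parities at every corner. Otherwise they differ only in the sign of $F$, so their combined anomaly is odd in $k_i$. Terms linear in $k_i$ vanish by Eq. (3), which leaves only the $U(1)_F^3$ anomaly. By Eq. (2), the numbers of even minus odd components of $\widehat\Phi_i$ at the four corners are $(3,-3,5,27)$. The 27-plets contribute these numbers multiplied by $\frac14\cdot2\sum k_i^3=-3$.

Each of the three sets of charged unpaired singlets has $V=0$ and $\sum F=0$. They too contribute only to $U(1)_F^3$, with $\sum F^3=-192$, $-144$ and $-12$.

On the brane $O$, only the first five rows of Table 1 are chiral. Anomalies linear in $F$ again vanish by Eq. (3). For each generation one finds

$$
\begin{aligned}
SU(6)^3&:\ 2-1-1=0, &\qquad SU(6)^2V&:\ 4-2-2=0,\\
V^3&:\ 15-12\cdot8+3\cdot27=0, & \mathrm{grav}^2V&:\ 15-12\cdot2+3\cdot3=0 .
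\end{aligned}\tag{13}
$$

The $VF^2$ anomaly is $k_i^2$ times the last sum and also vanishes. The $F^3$ anomaly is $(-15-6+6-2+1)\sum k_i^3=96$. The $U(1)_F^3$ contributions are therefore:

| | $O$ | $O_I$ | $O_{II}$ | $O_{III}$ |
|---|---|---|---|---|
| Bulk 27-plets | $-9$ | $9$ | $-15$ | $-81$ |
| Bulk singlets | $-87$ | $-9$ | $15$ | $81$ |
| Brane fields | $96$ | $0$ | $0$ | $0$ |

Every column sums to zero. All perturbative gauge and mixed gauge–gravitational anomalies thus cancel separately at each corner, without localised Green–Schwarz terms. We do not examine global anomalies, or the purely gravitational fixed-point anomalies of the non-dynamical rotations of the extra dimensions [16].

### 2.4 A lower bound on the number of bulk 27-plets

Consider any model on this orbifold, with these gauge twists and no background flux, whose SM-charged matter consists of the following:

- $N$ bulk 27-plets with arbitrary signs $\sigma$;
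- complete $SU(5)$ multiplets, elementary or composite, on $O$ and $O_{III}$;
- brane fields with the quantum numbers of $e^c$ or $\overline{e^c}$;
- fields that are vector-like under all unbroken symmetries.

These are the types of fields used here and in Ref. [7]. Suppose that the chiral spectrum consists of three SM generations.

Let $g$ be an unbroken symmetry that commutes with the SM gauge group. We take it to be the product of an $E_6$ transformation and an internal, non-$R$ symmetry that commutes with $E_6$. Let $g$ act on each SM species by a family-independent phase $\omega_q,\omega_u,\omega_d,\omega_\ell,\omega_e$, and let it allow the SM Yukawa couplings. We claim that

$$\textit{if $g$ forbids the operator $qq\,u^{c\dagger}e^{c\dagger}$, then } N\ge6. \tag{14}$$

The centraliser of the SM group in $E_6$ is generated by $Y$, $T_6$ and $SU(2)_N$. After multiplying $g$ by a hypercharge rotation, we may therefore assume that it commutes with $SU(5)$.

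Let $n(r,\omega)$ be the number of left-handed fermions in the SM representation $r$ with $g=\omega$, minus the number in $\bar r$ with $g=\omega^*$. Mass terms do not change this number. Define

$$\Delta_{10}(\omega)=n(q,\omega)-n(u^c,\omega),\qquad \Delta_5(\omega)=n(\ell,\omega)-n(d^c,\omega). \tag{15}$$

The net content of the complete $SU(5)$ multiplets equals the SM spectrum minus the bulk zero modes and the brane $e^c$ fields. Its non-zero weights are thus weights of $\mathbf 5$, $\mathbf{10}$ or their conjugates. Each of these representations is a single Weyl orbit, so the net content is a combination of them. It does not contribute to (15). Only the bulk zero modes do.

A 27-plet that supplies $(q,h^u)$, $(u^c,e^c,h)$ or one of their conjugates contributes $s=\pm1$ to $\Delta_{10}(\omega)$ at a single value of $\omega$. It also contributes $-s$ to $\Delta_5((\kappa\omega)^*)$. Here $\kappa$ is the ratio of the phases of its $\mathbf 5$ and its $\mathbf{10}$. This ratio is fixed by the $E_6$ part of $g$ and is the same for all 27-plets.

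Any other 27-plet does not contribute to $\Delta_{10}$. It contributes the same sign to $\Delta_5(\omega)$ and to $\Delta_5(\kappa'\omega)$ for some $\omega$, where $\kappa'$ is again common to all 27-plets.

Suppose first that $\omega_q\ne\omega_u$. Then $\Delta_{10}(\omega_q)=3$ and $\Delta_{10}(\omega_u)=-3$, which requires at least six 27-plets.

Suppose next that $\omega_q=\omega_u$. The operator in (14) is forbidden only if $\omega_e\neq\omega_q$. The Yukawa couplings give $\omega_q\omega_d=\omega_\ell\omega_e$, so $\omega_\ell\ne\omega_d$. Hence $\Delta_5(\omega_\ell)=3$ and $\Delta_5(\omega_d)=-3$. Since $\Delta_{10}$ vanishes identically, the 27-plets of the first kind cancel in $\Delta_5$ too.

If $\kappa'=1$, the remaining contributions to $\Delta_5$ are even, which is impossible. If $\kappa'\ne1$, each remaining 27-plet changes $\Delta_5(\omega_\ell)-\Delta_5(\omega_d)$ by at most one. This difference equals six, which proves (14).

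Our model attains the bound with $g=g_2$. For three generations, the smallest number of 27-plets that can protect the proton is thus the number for which the anomaly (10) vanishes.

## 3 The composite Higgs model and its phenomenological implications

### 3.1 Residual gauge symmetry and proton stability

Table 2 shows that the generator (6) takes its usual values on the SM fermions and right-handed neutrinos. The same holds for $t^c$ and $\tau^c$. It also shows that $q$ and $\ell$ have $F\equiv1$, while $u^c$, $d^c$, $e^c$ and $\nu^c$ have $F\equiv-1$. The Higgs doublet is neutral. On all these fields,

$$F\equiv3B+L\pmod3. \tag{16}$$

In any process among them $\Delta B$ is an integer, by colour invariance. Invariance under $g_2$ then gives $\Delta L\equiv0\pmod 3$. Invariance under $g_1$ gives $\Delta B\equiv\Delta L\pmod6$. Equation (1) follows.

The exotic states charged under (7) are much heavier than the proton. Proton decay would therefore require $\Delta B=-1$, and it is forbidden. Neutron–antineutron oscillations, dinucleon decay into mesons and leptons, and neutrinoless double beta decay are forbidden as well. Neutrinos are Dirac particles, and the dangerous operator $\ell\ell HH/f$ cannot arise.

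Because (7) is a gauge symmetry, these statements cover the exchange of resonances and Kaluza–Klein modes, brane operators of any dimension, and instantons. They do not depend on the values of $f$ or $M_X$.

### 3.2 Masses of the SM fermions

The eleven pNGBs are a doublet $H$, a colour triplet $T$ and a singlet. We normalise the unit vector $\Omega$ so that its first five components are $(H,T)/f$ at lowest order. Integrating out the resonances, with no loops of elementary fields, gives fermion bilinears that are $SU(6)$ invariant when $\Omega$, $\Sigma$ and $\bar\Sigma$ are also transformed.

Suppose first that no elementary field on $O$ breaks $SU(6)$. Both $q$ and $u^c$ lie in 15-plets, so an up-type mass must come from an invariant of $\mathbf{15}\times\mathbf{15}$ built with $\Omega$ and $\Omega^\dagger$. In the frame where $\Omega$ points along the sixth direction, this would be an $SU(5)$ singlet in $(\mathbf{10}+\mathbf 5)\times(\mathbf{10}+\mathbf 5)$. No such singlet exists.

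The up-type masses then vanish at this order, whatever the representations of the resonances. This applies to the interactions of Ref. [7], where $q$ mixes with a composite $\mathbf{20}$ only through $\Omega$. A related obstruction is well known in $SU(6)$ gauge–Higgs models [17].

In our model the antisymmetrised product $Q_{[ab}\bar\Sigma_{c]}$ is itself a $\mathbf{20}$ and mixes directly with the strong sector. The effective Lagrangian contains

$$
\frac{\mathcal L_Y}{f}=y^u_{ij}\,\epsilon^{abcdeg}Q_{i\,ab}U_{j\,cd}\,\Omega_e\frac{\bar\Sigma_g}{w_1}
+y^d_{ij}\,Q_iD_j\Omega^\dagger+y^e_{ij}\,U_iL_j\Omega^\dagger+y^\nu_{ij}\,L_iN'_j\Omega+\text{h.c.} \tag{17}
$$

Every term has $V=0$ and $F=0$ or $\pm3$. Any non-zero $F$ is compensated by $\langle S\rangle$ or $\langle\bar S\rangle$. With $\bar\Sigma_g=w_1\delta_{g6}$, the four terms contain $qu^cH$, $qd^cH^\dagger$, $\ell e^cH^\dagger$ and $\ell\nu^cH$. All entries of the Yukawa matrices are thus allowed at leading order. Their sizes, including the very small neutrino couplings, are set by the mixings.

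The tau Yukawa coupling receives one further contribution. By Eq. (8), the light doublet $\ell_3$ has a component of size $\varepsilon=|M/(\kappa_2w_1)|$ in $\bar U_3$, for $\varepsilon\ll1$. Let $m\,\bar U_3U_3$ be the mixing that gives $q'$ its mass $m$, and let $m_5\,U_3L_4\Omega^\dagger$ give the composite quintet its mass. The light doublet then has a component $\varepsilon m/m_5$ in $L_4$, and

$$|\delta y_\tau|\simeq\varepsilon\,m/f. \tag{18}$$

For $m\sim f$, this term accounts for the tau mass if $\varepsilon\sim10^{-2}$. The colour triplets in $L_3$ and $\bar L$ are then lighter than the heavy doublets by the factor $\varepsilon$.

### 3.3 Gauge coupling unification

We estimate unification at one loop, as in Ref. [7], and add two thresholds. The doublet $q'$ and the scalar $T$ are given a common mass $m$. The pair of triplet fermions just mentioned is given the mass $\varepsilon M_X$. All other heavy elementary states are placed at $M_X$. Complete $SU(5)$ multiplets do not affect the differences of the inverse couplings.

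The SM beta function coefficients are $(b_1,b_2,b_3)=(\frac{41}{10},-\frac{19}6,-7)$. The vector-like quark doublet adds $(\frac2{15},2,\frac43)$, the scalar $T$ adds $(\frac1{15},0,\frac16)$ and the triplet pair adds $(\frac4{15},0,\frac23)$. With $t=\ln(M_X/M_Z)$, $t_m=\ln(m/M_Z)$ and $t_\varepsilon=-\ln\varepsilon$, unification requires

$$
2\pi\left(\alpha_1^{-1}-\alpha_2^{-1}\right)=\tfrac{82}{15}t+\tfrac95t_m+\tfrac4{15}t_\varepsilon,\qquad
2\pi\left(\alpha_2^{-1}-\alpha_3^{-1}\right)=\tfrac{13}3t-\tfrac12t_m-\tfrac23t_\varepsilon, \tag{19}
$$

where the couplings are evaluated at $M_Z$. For $\alpha^{-1}=127.9$ and $\sin^2\theta_W=0.231$, eliminating $t$ gives

$$
\alpha_3^{-1}=\alpha_2^{-1}-\frac{65}{82}\left(\alpha_1^{-1}-\alpha_2^{-1}\right)+\frac{79t_m+36t_\varepsilon}{82\pi}\simeq6.19+0.307\,t_m+0.140\,t_\varepsilon. \tag{20}
$$

For $\varepsilon=10^{-2}$ and $m=5$, $10$ and $20$ TeV, this gives $\alpha_3(M_Z)=0.124$, $0.121$ and $0.118$. In the last case $M_X\simeq6\times10^{15}$ GeV.

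The spectrum of Ref. [7] has an additional vector-like charged lepton, which changes $82/15$ to $94/15$. The same calculation, without the triplet threshold, gives $\alpha_3^{-1}\simeq9.17+0.190\,t_m$. This reproduces their value $0.109$ at $m=M_Z$ and falls to $0.099$ at $m=10$ TeV.

At this order the measured coupling is therefore reached in our model but not in the original one. This is an estimate and not a precision prediction. Other GUT thresholds, a gap between $M_S$ and $M_X$, and higher-order effects of the strong sector [2] can shift $\alpha_3^{-1}$ by amounts of order one in either model.

### 3.4 Exotic states and dark matter

The scalar $T$ has $F=0$. Its couplings $Tqq$, $Tu^ce^c$, $T^\dagger q\ell$ and $T^\dagger u^cd^c$ have $F\equiv\pm2$ and are forbidden. The couplings $Td^c\eta$ and $Tq'q$ are allowed.

If the Dirac fermion formed by $\eta$ and $\bar\eta$ is the lightest exotic state, $T$ decays into this fermion and a down-type quark. The doublet $q'$ decays into an antiquark and a real or virtual $T^\dagger$. Pair production of these coloured states gives jets and missing energy.

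The fermion $\eta$ has $B-L=1$ and $F\equiv1$. Any SM final state of its decay must have $L\equiv1$ and $B\equiv2\pmod3$, with $B-L\equiv1\pmod 6$. The smallest such state contains three antiquarks and two antileptons. The decay thus requires an operator of dimension at least nine. If such operators are suppressed by a high scale, $\eta$ is a dark matter candidate. It is not exactly stable, and we have not computed its abundance.

The coset is that of Ref. [7], and we have not added a custodial symmetry. The electroweak constraint $f\gtrsim5$ TeV estimated there, and the associated tuning, still apply.

## 4 Conclusions

We have obtained an $SU(6)/SU(5)$ composite Higgs model from a 6D $E_6\times U(1)^2$ orbifold GUT. The number of bulk 27-plets is reduced from thirty to six, and the light spectrum is protected by gauge symmetry alone. The bulk anomalies satisfy the Green–Schwarz conditions of 6D supergravity. The gauge and mixed anomalies cancel at each fixed point.

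A discrete remnant of the gauge group conserves baryon and lepton numbers modulo three. The proton is therefore exactly stable, and the observation of proton decay or neutrinoless double beta decay would exclude the model. Within the class of Section 2.4, no model with fewer bulk 27-plets has a family-universal symmetry that forbids dimension-six proton decay. The sextet VEV that removes the unwanted states also provides the top Yukawa coupling.

We have not derived the assumptions (S1)–(S3) from a microscopic gauge theory. Nor have we specified how SUSY is broken and the extra dimensions are stabilised. These questions remain open, as they do for the original model.
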